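# Correlation-induced tunneling of many bosons: nonperturbative bounds for arbitrary traps, interactions and temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** An impurity placed in one well of a multiwell trap can set spatially correlated bosons into motion. Cao, Brouzos, Chatterjee and Schmelcher found this correlation-induced tunneling numerically for two bosons and one impurity in a triple well. We prove that it occurs for any number of bosons, any trap and any intraspecies interaction, and we bound its size. For a pinned impurity, the expelled population, integrated over the logarithm of the interspecies coupling, is at least an entropy of the initial number distribution in the doped well. This bound contains no parameter of the trap or the interaction, and its constant is optimal. A second bound guarantees tunneling at weak coupling and involves local quantities only. At any temperature, a single coherence measure bounds the tunneling from above and from below. The ground state bounds extend to an impurity hopping between two mirror wells.

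## 1. Introduction

Bosons in an optical lattice with harmonic confinement form Mott and superfluid domains [1]. The two kinds of domain differ in their number fluctuations and in the correlations between their sites. One therefore expects them to respond differently to an atom of a second species.

Cao et al. [2] studied the smallest system of this kind, two A bosons in the state $|1,1,0\rangle+|0,1,1\rangle$ of a triple well. Their simulations showed that a weakly repulsive B atom in the left well drives A population into the right well. They explained this with a two-state model and estimated the relevant range of couplings from the stored kinetic energy. They also proposed, without a derivation, that the effect persists in many-body systems and that its amplitude measures coherence. Later studies of impurity tunneling treated particular few-body setups numerically [3], and are reviewed in [4].

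The closest general results belong to linear response theory. The quantum Fisher information of a thermal state is an integral of its dynamical susceptibility [5], and Costa de Almeida and Hauke obtained it from the dynamics after an infinitesimal quench [6]. Correlation-induced tunneling lies outside this regime, because its amplitude peaks when the coupling is comparable to the level splitting. Thermodynamic relations for finite quenches are known [7], but they involve the evolved state. To our knowledge, it has remained open whether the initial correlation alone guarantees a definite amount of tunneling in an interacting many-body system.

Here we show that it does. Our main results are the ground state bound (12), the weak-coupling bound (14), and the two-sided bound (17)–(18) for any temperature. Their derivations use no expansion in the coupling and no restriction to two states or to one band. They hold for finite observation times.

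Section 2 introduces the model and two averaging formulas. Section 3 defines the measures of correlation. Section 4 states and derives the bounds and applies them to the triple well. Section 5 concludes.

## 2. Setup and analytical method

### 2.1 Setup

We set $\hbar=1$ and consider

$$H=K+gV,\qquad K\ge0,\qquad 0\le V\le V_m. \tag{1}$$

Here $K$ is the Hamiltonian of the A bosons with its ground state energy subtracted. We assume only that it has compact resolvent (a discrete spectrum) and a nondegenerate ground state $\psi$. This covers finite Bose–Hubbard lattices in any dimension, as well as one-dimensional traps with contact interactions and all bands included.

The interspecies coupling $g$ is switched on at $t=0$. For a B atom pinned at the lattice site $L$ we have $V=n_L$. For a B atom frozen in a continuum orbital $\varphi$ we have $V=\sum_j|\varphi(x_j)|^2$. A mobile impurity is treated in section 4.4.

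The initial state is $\rho=p(K)$ with a nonincreasing function $p$, for instance the ground state or a thermal state. The population expelled from the doped well is

$$D(g,t)=\langle V\rangle_0-\langle V\rangle_t .$$

Energy conservation gives

$$gD(g,t)=\langle K\rangle_t-\langle K\rangle_0\ge0. \tag{2}$$

The inequality is the known passivity of such states [8], and it fixes the direction of tunneling at all times. If $K$ is bounded and the populations increase with energy instead, the substitution $(K,g,t)\to(-K,-g,-t)$ reverses the direction. The dark state in the two-state model of [2] is an example.

We measure time by $\theta=|g|t$ and average over a window:

$$D_\delta(g)=\int d\theta\,w(\theta)\,D(g,\theta/|g|),\qquad w(\theta)=\frac{4\pi\delta\cos^2(\delta\theta/2)}{(\pi^2-\delta^2\theta^2)^2}. \tag{3}$$

The weight $w$ is normalized and has root mean square width $\pi/\delta$. For $\delta\sim1$ the observation thus lasts a few times $1/|g|$. For real Hamiltonians $D$ is even in $t$, so only positive times are needed. By $D_0$ we mean the infinite-time average.

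Rescaling $K$ rescales the couplings at which tunneling occurs, without changing $\psi$. We therefore integrate $D_\delta$ with the scale-invariant measure $dg/g$. By (2), the integrand is never negative.

### 2.2 Analytical approach: averaging over time and over the coupling

The weight $w$ is the squared modulus of the Fourier transform of $f(E)=\sqrt{2/\delta}\cos(\pi E/\delta)$, where $f$ is supported on $|E|\le\delta/2$. Let $h=H/|g|+\text{const}$ and $f_E=f(h-E)$. Comparing matrix elements between eigenstates of $h$ gives

$$\int d\theta\,w(\theta)\,e^{-i\theta h}\rho\,e^{i\theta h}=\int dE\,f_E\,\rho\,f_E,\qquad \int dE\,f_E^2=1. \tag{4}$$

For $\delta=0$ the integrals over $E$ become sums over the spectral projectors of $h$, and all arguments below are unchanged.

Suppose now that $h=\lambda K-Y$ with $\lambda>0$ and $Y\ge\delta$. Then $\lambda K\ge0$ and $\lambda K\ge h+\delta$. We use the first inequality for $E\le-\delta/2$ and the second for $E>-\delta/2$. The nonnegative function $\int_{E>-\delta/2}f(u-E)^2dE$ vanishes for $u<-\delta$ and equals one for $u>0$. Hence the time average starting from $\psi$ obeys

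$$\lambda\overline{\langle K\rangle}=\int dE\,\langle\psi|f_E\,\lambda K f_E|\psi\rangle\ \ge\ \langle\psi|(\lambda K-Y)_+|\psi\rangle, \tag{5}$$

where the subscript $+$ denotes the positive part of an operator.

The right-hand side can be integrated over the coupling. Let $X$ be self-adjoint with compact resolvent, and let $Y=Y_b+\lambda_0X\ge0$ with $Y_b$ bounded and $\lambda_0\ge0$. For $u>0$ put

$$S=(u+Y)^{-1/2},\qquad \tilde X=SXS.$$

Then for every $\lambda_1\ge\lambda_0$, in the sense of expectation values,

$$\int_{\lambda_1}^\infty\frac{d\lambda}{\lambda}\,(\lambda X-Y)_+=\int_0^\infty du\;u\;S\,\mathbf 1(0<\tilde X<1/\lambda_1)\,S, \tag{6}$$

where $\mathbf 1(\cdot)$ is a spectral projector.

Identities of this type are known from spectral averaging [9] and from Frenkel's formula for the relative entropy and its operator versions [10]. The passage from $X$ to $\tilde X$ is the Birman–Schwinger idea, which also underlies recent short proofs of Frenkel's formula [11]. We need a version with a cutoff and with unbounded operators, so we derive it.

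For $\lambda>\lambda_0$, the operator $\lambda X-Y$ has a complete orthonormal set of eigenvectors $k$ with eigenvalues $u_k$, all analytic in $\lambda$ [12]. Differentiating the eigenvalue equation gives

$$\langle l|X|k\rangle=\delta_{kl}\,\frac{du_k}{d\lambda}\qquad\text{whenever }u_l=u_k. \tag{7}$$

Thus $\lambda\,du_k/d\lambda=\langle k|u_k+Y|k\rangle$, which is positive when $u_k>0$. Each branch therefore takes each positive value at most once. Changing variables on each branch turns the left-hand side of (6) into

$$\int_0^\infty du\;u\sum_k\frac{|k\rangle\langle k|}{\langle k|u+Y|k\rangle},$$

where the sum runs over the branches that reach $u$ at some $\lambda>\lambda_1$.

Now $(\lambda X-Y)k=uk$ holds exactly when $S^{-1}k$ is an eigenvector of $\tilde X$ with eigenvalue $1/\lambda$. The vectors $S^{-1}k$ are mutually orthogonal, by self-adjointness for different $\lambda$ and by (7) for equal $\lambda$. The eigenvectors of $\tilde X$ are complete, since $\tilde X$ has compact resolvent if $\lambda_0=0$ and otherwise differs from $1/\lambda_0$ by a compact operator. After normalization, the vectors $S^{-1}k$ therefore form a basis of the spectral subspace in (6). This proves the identity.

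## 3. Spatial correlations of the single species before the quench

Let $|i\rangle$ be the eigenstates of $K$, with energies $E_i$ and populations $p_i$. We measure the coherence between different occupations of the doped well by

$$\mathcal C_V=\sum_{E_i<E_j}(p_i-p_j)\,|V_{ij}|^2. \tag{8}$$

It vanishes exactly when $[\rho,V]=0$. In the ground state it equals the variance $\sigma^2$ of $V$. The quantum Fisher information [5] is $F_Q=4\sum_{E_i<E_j}(p_i-p_j)^2|V_{ij}|^2/(p_i+p_j)$. The Cauchy–Schwarz inequality and a termwise comparison give

$$4\,\mathcal C_V^2/\mathrm{Var}\,V\le F_Q\le4\,\mathcal C_V. \tag{9}$$

The spatial correlation used in [2] is $G_{L\beta}=\langle a_L^\dagger a_\beta+a_\beta^\dagger a_L\rangle$. For $V=n_L$ and any other well $\beta$, however distant,

$$\mathcal C_V\ge\frac{G_{L\beta}^2}{4\langle(n_L+n_\beta)^2\rangle}. \tag{10}$$

To see this, take $O=i(a_L^\dagger a_\beta-a_\beta^\dagger a_L)$. Then

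$$|G_{L\beta}|=|\langle[V,O]\rangle|=\Big|\sum_{ij}(p_i-p_j)V_{ij}O_{ji}\Big|\le2\sqrt{\mathcal C_V\,\mathcal C_O},$$

and $\mathcal C_O\le\langle O^2\rangle\le\langle(n_L+n_\beta)^2\rangle$. The state $|1,1,0\rangle+|0,1,1\rangle$ saturates (10).

For the ground state we also need the energy scale of the fluctuations. With $\bar V=\langle V\rangle_0$ and $v=(V-\bar V)\psi$, it is Feynman's single-mode energy [13],

$$\omega=\frac{\langle v|K|v\rangle}{\sigma^2}=\frac{\langle[V,[K,V]]\rangle_0}{2\sigma^2}. \tag{11}$$

On a lattice with hopping $J$ this equals $J\sum_\beta G_{L\beta}/(2\sigma^2)$, summed over the neighbors of $L$. It is set by the kinetic energy on the bonds of the doped well.

## 4. Tunneling dynamics for arbitrary particle number

### 4.1 Correlation-induced tunneling from the ground state

For $Y\ge0$ define $\mathrm{Ent}(Y)=\langle Y\ln Y\rangle_0-\langle Y\rangle_0\ln\langle Y\rangle_0$. Our first result is that, for every ground state and every $\delta\ge0$,

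$$\boxed{\ \int_0^\infty\frac{dg}{g}\,D_\delta(g)\ \ge\ \mathrm{Ent}(V_m+\delta-V)\ \ge\ \frac{\sigma^2}{2(V_m+\delta)}\ } \tag{12}$$

The bound depends only on the initial counting statistics of the doped well. Replacing $V$ by $V_m-V$ shows that the integral over attractive couplings is at least $\mathrm{Ent}(V+\delta)$.

For hard-core bosons with local filling $n$ and $\delta=0$, the repulsive bound is $-(1-n)\ln(1-n)$. Both signs of $g$ together give the binary entropy of $n$. Every fractionally filled site of a domain structure therefore shows tunneling, with a guarantee that is independent of the size of the system.

To derive (12), take $\lambda=1/g$, $X=K$ and $Y=V_m+\delta-V$. Equations (2) and (5) give $D_\delta(g)\ge\langle(\lambda K-Y)_+\rangle_0$, and we apply (6) with $\lambda_1=0$.

The kernel of $\tilde X\ge0$ is spanned by $S^{-1}\psi$. This vector has squared norm $u+\langle Y\rangle_0$, and its overlap with $S\psi$ is one. Subtracting the kernel component of $S\psi$ removes all dependence on $K$:

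$$\int_0^\infty\frac{dg}{g}D_\delta\ \ge\int_0^\infty du\;u\left[\Big\langle\frac1{u+Y}\Big\rangle_0-\frac1{u+\langle Y\rangle_0}\right]=\mathrm{Ent}(Y).$$

The second inequality in (12) follows from $(y\ln y)''\ge1/(V_m+\delta)$.

**Optimality.** At $\delta=0$, the coefficient of the entropy in (12) cannot be increased within the class (1). Take an orthonormal basis $\psi,\chi,e_1,\dots,e_m$ and set

$$K=|\chi\rangle\langle\chi|+\eta\sum_j|e_j\rangle\langle e_j|,\qquad Y=|\psi+a\chi\rangle\langle\psi+a\chi|+\sum_jy_j|e_j+b\chi\rangle\langle e_j+b\chi|.$$

Here $\eta>0$, $0<a<1$, $y_j=2j/m$ and $b=m^{-3/4}$. We put $V_m=\|Y\|$ and $V=V_m-Y$. As $m\to\infty$, the terms containing $b$ vanish in norm, so $V_m\to2$ and $\mathrm{Ent}(Y)\to\ln(1+a^2)$.

By (2) and (7), $D_0=\lambda\sum_k|k_\psi|^2\,du_k/d\lambda$, where $k_\psi=\langle\psi|k\rangle$. The integral in (12) is therefore $I=\int du\sum_k|k_\psi|^2$, summed over the branches that reach $u$. Two components of the eigenvalue equation read

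$$(u+1)k_\psi=-ak_\chi,\qquad \lambda k_\chi=\langle\chi|u+Y|k\rangle .$$

The first gives the integrable bound $|k_\psi|^2\le a^2/[a^2+(u+1)^2]$, so upper limits may be taken under the integral.

Let $\eta\to0$ at fixed $u\neq-1$, with $-u$ outside the spectrum of $Y$, and pass to subsequences. Branches with $\lambda\to\infty$ have $k_\chi\to0$ and hence $k_\psi\to0$. Any other branch tends to a multiple of $(u+Y)^{-1}\chi$ with $k_\chi\ne0$. There is at most one such branch, because different branches at the same $u$ satisfy $\langle l|K|k\rangle=0$. Its components along $e_j$ are $-by_jk_\chi/(u+y_j)$. Thus

$$\limsup_{\eta\to0}I\le\int_{-V_m}^\infty\frac{a^2\,du}{a^2+(u+1)^2\big[1+b^2\sum_jy_j^2/(u+y_j)^2\big]}. \tag{13}$$

For $-2<u<0$, some $y_j$ lies within $2/m$ of $-u$, so the square bracket diverges as $m\to\infty$. The range $u>0$ contributes at most $a^2$. Since $a^2/\ln(1+a^2)\to1$ as $a\to0$, the ratio $I/\mathrm{Ent}(Y)$ comes arbitrarily close to one.

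### 4.2 Tunneling in the low interspecies interaction regime

Equation (12) does not say at which couplings the tunneling occurs. For soft-core bosons it also contains the total particle number through $V_m$. Our second result addresses both points.

Choose any cutoff $\Lambda>0$ and let $V_*$ be the largest eigenvalue of $V-K/\Lambda$. It is at least $\bar V$, and at most the value of $\langle V\rangle$ in the ground state of $K-\Lambda V$. It is thus bounded by the occupation of the doped well under an attraction of strength $\Lambda$. Then

$$\boxed{\ \int_0^\Lambda\frac{dg}{g}\,D_\delta(g)\ \ge\ \frac{\sigma^2}{4W},\qquad W=V_*+\delta+\frac{5\omega}{\Lambda}\ } \tag{14}$$

Neither the particle number nor the size of the trap appears. For occupations of order one, couplings up to the order of $\omega$ already give an integrated transfer of order $\sigma^2$. Combined with (10), this proves that a correlation with any other well forces tunneling at weak repulsion. It also makes the kinetic energy estimate of [2] a sufficient condition for any number of bosons.

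To derive (14), assume $\sigma>0$ and $\omega<\infty$, since the bound is otherwise trivial. Take

$$X=K,\qquad Y=V_*+\delta-V+K/\Lambda\ge\delta,\qquad \lambda=1/g+1/\Lambda .$$

Then $\lambda K-Y$ differs from $H/g$ by a constant. Equations (2) and (5) give $D_\delta\ge\langle(\lambda K-Y)_+\rangle_0/(g\lambda)$, and $|dg/g|=g\,|d\lambda|$. By (6) with $\lambda_1=2/\Lambda$,

$$\int_0^\Lambda\frac{dg}{g}D_\delta\ \ge\int_0^\infty du\;u\,\|Q_<S\psi\|^2,\qquad Q_<=\mathbf 1(0<\tilde X<\Lambda/2). \tag{15}$$

Put $c=V_*+\delta+\omega/\Lambda$ and $\alpha=2\omega/\Lambda$. Since $K\psi=0$, we have $(u+Y)\psi=r\psi-v$ with $r=u+V_*+\delta-\bar V\le u+c$. Hence

$$rS\psi=S^{-1}\psi+Sv .$$

The first vector on the right spans the kernel of $\tilde X$, and the second is orthogonal to it. Therefore $Q_<S\psi=Q_<Sv/r$ and $Sv=(Q_<+Q_>)Sv$, where $Q_>=\mathbf 1(\tilde X\ge\Lambda/2)$.

We test $Sv$ against $z=S^{-1}v$. From $V\ge0$, $\langle z|\tilde X|z\rangle=\omega\sigma^2$ and $Y\ge0$ we obtain, respectively,

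$$\|z\|^2\le(u+c)\sigma^2,\qquad \|Q_>z\|^2\le\alpha\sigma^2,\qquad \|Sv\|^2\le\sigma^2/u .$$

It follows that

$$\sigma^2=\langle z|Sv\rangle\le\sigma\sqrt{u+c}\;\|Q_<Sv\|+\sigma^2\sqrt{\alpha/u}.$$

For $u>2\alpha$ this yields

$$u\,\|Q_<S\psi\|^2\ \ge\ \sigma^2\frac{(\sqrt u-\sqrt\alpha)^2}{(u+c)^3}\ \ge\ \frac{\sigma^2}{2}\,\frac{u-2\alpha}{(u+c)^3}.$$

The integral over $u>2\alpha$ equals $\sigma^2/[4(c+2\alpha)]$, which proves (14).

We can also extract a bound at a single coupling. Let $\gamma$ be the gap of $K$. Then there is a coupling $g$ between $\gamma/(33W)$ and $\Lambda$ with

$$D_\delta(g)\ge\frac{\sigma^2}{8W\ln(33W\Lambda/\gamma)}. \tag{16}$$

A closing gap thus weakens the guarantee only logarithmically.

To show this, let $s$ be the norm of the part of the evolved state that is orthogonal to $\psi$. Since $V\ge0$, we have $D\le2\sigma s+\bar Vs^2$, while (2) gives $s^2\le gD/\gamma$. Hence $D\le4\sigma^2g\gamma/(\gamma-g\bar V)^2$ at all times, provided $g\bar V<\gamma$. As $\bar V\le W$, couplings below $\gamma/(33W)$ contribute at most $\sigma^2/(8W)$ to the integral in (14). The remaining interval, which is nonempty because $\omega\ge\gamma$, must supply the other half.

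### 4.3 Finite temperature and the measurement of coherence

Our third result holds for every initial state $\rho=p(K)$, and in particular at every temperature:

$$\boxed{\ |D(g,t)|\le\big(2|gt|+V_m g^2t^2\big)\,\mathcal C_V\ } \tag{17}$$

$$\boxed{\ \int_{-\infty}^\infty\frac{dg}{g}\,D_\delta(g)\ \ge\ \frac{\mathcal C_V}{V_m+2\delta}\ } \tag{18}$$

Tunneling therefore occurs if and only if the initial state has coherence between different occupations of the doped well. Each measured transfer gives a lower bound on $\mathcal C_V$, and a scan of the coupling gives an upper bound. Through (9), the same data bracket the quantum Fisher information. The protocol of [6] gives an exact value, but it needs the linear regime and a known temperature. The present bounds need neither.

For the derivation we write $\rho=\sum_nq_nP_n$, where $P_n$ projects on the lowest $n$ distinct energy levels. The coefficient $q_n\ge0$ is the drop in population from level $n$ to level $n+1$. The transfer $D$ is linear in $\rho$, and

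$$\mathcal C_V=\sum_nq_n\|P_n^\perp VP_n\|_2^2,$$

where $P^\perp=1-P$ and $\|\cdot\|_2$ is the Hilbert–Schmidt norm. It suffices to treat one projector $P$, with transfer $D^P$ and coherence $\kappa^2=\|P^\perp VP\|_2^2=\frac12\|[V,P]\|_2^2$.

**Upper bound.** This is a speed limit of Mandelstam–Tamm type [14]. Since $[H,P]=g[V,P]$, the evolved projector satisfies $\|P_t-P\|_2\le\sqrt2\,\kappa|gt|$. The off-diagonal blocks of $V$ therefore contribute at most $2\kappa^2|gt|$ to $|\mathrm{Tr}\,V(P_t-P)|$.

The diagonal blocks contribute $\mathrm{Tr}\,VP^\perp P_tP^\perp-\mathrm{Tr}\,VP(1-P_t)P$. Both operators multiplying $V$ are positive, with trace $\frac12\|P_t-P\|_2^2\le\kappa^2g^2t^2$. The difference is thus at most $V_m\kappa^2g^2t^2$ in modulus, which proves (17).

**Lower bound.** Let $X=K-\mu$, with $\mu$ in the gap above the levels of $P$. For $g=1/\lambda>0$ put $h=\lambda X+V$ and $\bar P=\int dE\,f_EPf_E$. Energy conservation gives $D^P_\delta=\lambda\,\mathrm{Tr}\,X(\bar P-P)$. We compare $\bar P$ with

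$$\Gamma=\int_{E<-\delta/2}dE\,f_E^2+\int_{-\delta/2}^{V_m+\delta/2}dE\,f_EPf_E .$$

This operator has finite rank and satisfies $0\le\Gamma\le1$. Because $P$ projects on the negative spectrum of $X$, we have $\mathrm{Tr}\,X(\Gamma-P)\ge0$. Consequently

$$D^P_\delta\ge\int_{E>V_m+\delta/2}dE\;\mathrm{Tr}\,Pf_E\,\lambda Xf_E-\int_{E<-\delta/2}dE\;\mathrm{Tr}\,P^\perp f_E\,\lambda Xf_E .$$

We use $\lambda X\ge h-V_m$ in the first term and $\lambda X\le h$ in the second. As in (5), the support of $f$ then gives

$$D^P_\delta\ge\mathrm{Tr}\,P(\lambda X-Y_1)_++\mathrm{Tr}\,P^\perp(-\lambda X-Y_2)_+, \tag{19}$$

with $Y_1=V_m+\delta-V$ and $Y_2=V+\delta$. For $g=-1/\lambda$, the same bound holds for $-D^P_\delta$ with $Y_1$ and $Y_2$ exchanged.

We add the two signs of $g$, group the terms with the same $Y$, and apply (6) to $X$ and to $-X$. The operator $\tilde X$ has no kernel. With $Q=\mathbf 1(\tilde X<0)$, which has finite rank, the two terms combine as

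$$\|Q^\perp SP\|_2^2+\|QSP^\perp\|_2^2=\|SP-QS\|_2^2 .$$

Hence

$$\int_{-\infty}^\infty\frac{dg}{g}D^P_\delta\ \ge\sum_{Y=Y_1,Y_2}\int_0^\infty du\;u\,\|SP-QS\|_2^2. \tag{20}$$

The projector $Q$ depends on the unknown Hamiltonian, but it can be eliminated. We work in a representation where $V$ is diagonal, with sums read as integrals in the continuum. There $Y$ has values $y_a$ and $S$ has values $s_a=(u+y_a)^{-1/2}$. Since $P$ and $Q$ are Hermitian,

$$\|SP-QS\|_2^2=\frac12\sum_{ab}\Big(|s_aP_{ab}-s_bQ_{ab}|^2+|s_bP_{ab}-s_aQ_{ab}|^2\Big).$$

We apply the Cauchy–Schwarz inequality to the identity

$$s_a(s_aP_{ab}-s_bQ_{ab})-s_b(s_bP_{ab}-s_aQ_{ab})=(s_a^2-s_b^2)P_{ab}.$$

With $\bar y_{ab}=(y_a+y_b)/2$ and $(u+y_a)(u+y_b)\le(u+\bar y_{ab})^2$, this gives

$$\|SP-QS\|_2^2\ge\frac12\sum_{ab}|P_{ab}|^2\frac{(s_a^2-s_b^2)^2}{s_a^2+s_b^2}\ge\frac14\sum_{ab}|P_{ab}|^2\frac{(V_a-V_b)^2}{(u+\bar y_{ab})^3}.$$

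Finally, $\int_0^\infty u\,(u+\bar y)^{-3}du=1/(2\bar y)$. The values of $\bar y_{ab}$ for $Y_1$ and $Y_2$ add up to $V_m+2\delta$, so their reciprocals add up to at least $4/(V_m+2\delta)$. The right-hand side of (20) is therefore at least

$$\frac{\|[V,P]\|_2^2}{2(V_m+2\delta)}=\frac{\kappa^2}{V_m+2\delta},$$

which proves (18).

### 4.4 Mobile impurity and the triple well

In [2] the B atom is released at $t=0$. Because our bounds hold for every $K$, they can accommodate its motion between the outer wells. Consider a mirror-symmetric lattice in which B hops with amplitude $J_B$ between two mirror sites $L$ and $R$:

$$H'=K-J_B\tau_x+g\big(n_L|L\rangle\langle L|+n_R|R\rangle\langle R|\big),\qquad \tau_x=|L\rangle\langle R|+|R\rangle\langle L|.$$

The initial state is $\psi\otimes|L\rangle$, and $D$ now denotes the decrease in the number of A bosons that share a well with B. **If $2|J_B|$ is below the lowest odd excitation energy of $K$, the bound (12) holds unchanged.**

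To see this, let $\Pi$ reflect the A bosons, so that $\Pi\psi=\psi$. The Fulton–Gouterman transformation [15], $|L\rangle\langle L|+\Pi|R\rangle\langle R|$, leaves the initial state unchanged. It maps the observable to $n_L$ and the Hamiltonian to $K-J_B\Pi\tau_x+gn_L$.

The conserved sectors $\tau_x=\pm1$ each have weight $1/2$. Up to a constant, each is of the form (1) with

$$K_\pm=K\pm J_B(1-\Pi).$$

Under the stated condition, $\psi$ is the unique ground state of both operators, and averaging (12) over the sectors proves the claim. Equation (14) also holds in each sector, with $V_*$ and $\omega$ computed from $K_\pm$.

The populations of a Mott core stay frozen at weak coupling. Split the lattice Hamiltonian of A into its onsite part and its hopping part $T$. Suppose that every number state with a changed core population lies at least $\Delta$ above the lowest onsite energy. If $F$ projects on these states, then $K\ge\Delta F-\|T\|$. For the ground state and $g>0$, equation (2) gives at all times

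$$\langle F\rangle_t\le\frac{g\bar V+\|T\|+2|J_B|}{\Delta}. \tag{21}$$

In a triple well with a small right-hand side, the population that leaves the left well must therefore arrive in the right well.

As an illustration, we return to the two A bosons of [2] in the single-band model. Let $U$ be the onsite repulsion and $\epsilon$ the offset of the outer wells, with $0<\epsilon<U$. This example is evaluated to second order in $J$, with $g$ of order $J^2$. The left–right couplings of the two species and the energy (11) are

$$J_A=\frac{2J^2}{U-\epsilon}+\frac{J^2}{\epsilon},\qquad |J_B|=\frac{J^2}{\epsilon},\qquad \omega=4J_A+\frac{4J^2}{U+\epsilon}.$$

The two terms of $J_A$ come from the paths through $|0,2,0\rangle$ and $|1,0,1\rangle$. The estimate in [2] includes only the first path.

The odd gap is $2J_A>2|J_B|$, so the condition on the impurity is met throughout the plateau. Since $\omega$ is of order $J^2$, equation (14) recovers the coupling scale found in [2]. Each sector is a two-level system with splitting $\gamma_\pm=2(J_A\pm J_B)$, and

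$$D(g,t)=\frac12\sum_\pm\frac{g\gamma_\pm}{g^2+\gamma_\pm^2}\,\sin^2\!\Big(\frac t2\sqrt{g^2+\gamma_\pm^2}\Big).$$

This gives $\int_0^\infty D_0\,dg/g=\pi/4\approx0.79$ for all such $U$ and $\epsilon$. The general bound (12) gives $\frac12\ln2\approx0.35$ in this two-level space.

## 5. Summary and Conclusion

We have shown that correlation-induced tunneling is a general property of trapped bosons. From the ground state, the integrated transfer is at least an entropy of the initial number distribution, and the constant is optimal over the Hamiltonians considered. A definite part of the transfer occurs at couplings set by the local kinetic energy, with a bound that does not involve the total particle number. At any temperature, one coherence measure bounds the tunneling from both sides. This establishes the many-body generalization and the coherence measurement proposed in [2], and carries the link between quench response and coherence [5,6] beyond linear response.

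The results have three limits. The lower bounds concern a range of couplings, or some coupling within it, and do not predict the amplitude at a prescribed coupling. The finite-temperature lower bound uses both signs of the interaction. A mobile impurity is treated exactly only for the ground state and for two mirror sites, and the extension to an impurity moving through the whole trap remains open.
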